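\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=2cm]{geometry}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\f}{\varphi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{On shear flows of Doi-Edwards and K-BKZ polymer fluids:\\ a short proof of global existence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ciuperca, Heibig and Palade on global smooth shear flows of Doi-Edwards and K-BKZ fluids with small data. The proof uses a Galerkin scheme for the original singular kernel, one energy identity and an elementary convolution estimate. It also shows that the most technical of their hypotheses on the kernel can be dropped.
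\end{abstract}

\section{Introduction.}

The tube-reptation theory of Doi and Edwards (DE) \cite{de1} derives the stress in an entangled polymer liquid from the statistics of its chains. Under the Independent Alignment Approximation it leads to a constitutive law of K-BKZ type. Consider a shear flow with velocity $v(x,t)$ and displacement $u(x,t)=\int_0^t v(x,\tau)\ud\tau$, both zero for $t<0$. With a body force $f$, the momentum balance is
\begin{equation}\label{eq}
v_t(x,t)=\int_0^{\infty}a'(s)\,\frac{\partial}{\partial x}\,g\big(u_x(x,t)-u_x(x,t-s)\big)\ud s+f(x,t).
\end{equation}
In the DE model the constitutive functions are
\[
g_{DE}(y)=-\int_{S_2}\frac{\xi_1\xi_2\ud\xi}{[(\xi_1-\xi_2y)^2+\xi_2^2+\xi_3^2]^{3/2}},
\qquad
a_{DE}(t)=\sum_{k\geq1}\frac{e^{-(2k+1)^2t}}{(2k+1)^2},
\]
where $S_2$ is the unit sphere of $\R^3$.

The local theory of such equations is presented by Renardy, Hrusa and Nohel \cite{rhn}. Brandon and Hrusa \cite{bh} obtained global smooth shear flows for small data, but they require $a''\in L^1$, which fails for $a_{DE}$. For the related equation $v_t=a*\sigma(v_x)_x+f$, energy methods were developed by Dafermos and Nohel \cite{dn}, by Staffans \cite{st} and, for singular kernels, by Londen \cite{lo}.

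Ciuperca, Heibig and Palade \cite{chp} proved global existence for \eqref{eq} under hypotheses that cover the DE model. We know of no other proof in that generality. They regularize the kernel and appeal to a quasilinear local existence theorem. They then derive three energy estimates, the last by a long computation with difference quotients. The derivatives $v_{xx}$ and $u_{xxx}$ are recovered from an inversion formula for $y\mapsto a*y$, which needs a special hypothesis on $a$, and from a maximal inequality.

Our proof is shorter for three reasons.
\begin{itemize}
\item We differentiate the equation only once and use the multipliers $v_{xx}$ and $v_{xxt}$. The resulting identity controls $v_{xx}$ directly.
\item We expand $u_{xx}$ in cosines. The Galerkin solutions are global and regular enough for every computation. No local existence theorem, continuation criterion or difference quotient is needed.
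\item To bound $u_{xxx}$ we replace the inversion formula by an estimate that uses only the monotonicity of $a$, and the maximal inequality by Young's inequality.
\end{itemize}

Several ideas are borrowed. The splitting of \eqref{eq} into a linear part and a remainder, the G\aa rding type inequality and the continuity argument are as in \cite{bh,chp}. From \cite{chp} we also take the idea of moving a time derivative onto the kernel, where the nonlinearity compensates for the singularity, and that of integrating the equation in time to reach $u_{xxx}$. The use of convolution powers in Lemma \ref{inv} is a standard device of renewal theory (see the treatment of spread-out distributions in \cite{as}). No result of these works is used without proof.

Section \ref{pres} states the theorem. Section \ref{prel} contains three lemmas on the kernel. In Section \ref{appr} we construct and estimate the approximate solutions, and in Section \ref{main} we pass to the limit. Section \ref{mono} checks the hypotheses for totally monotone kernels such as $a_{DE}$.

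\section{Presentation of the problem and of the main result.}\label{pres}

Let $\Omega=(0,\ell)$ and $\Omega_T=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $H^k$ for $H^k(\Omega)$. Functions of $t\geq0$, and their derivatives computed on $t\geq 0$, are extended by zero to $t<0$. The symbol $*$ is convolution in time, and $\mathcal Fa(\omega)=\int_0^\infty a(t)e^{-i\omega t}\ud t$. We solve \eqref{eq} with
\begin{equation}\label{ibc}
v(\cdot,0)=v_0,\qquad v=0\ \text{ on }\partial\Omega\times[0,\infty).
\end{equation}

The assumptions on the nonlinearity and the data are:
\begin{itemize}
\item[$(g)$] $g\in C^3([-\theta,\theta])$ for some $\theta>0$, with $g'(0)<0$ and $g''(0)=0$;
\item[$(f_1)$] $f,f_x,f_t\in C_b([0,\infty);L^2(\Omega))\cap L^2(\Omega_\infty)$;
\item[$(f_2)$] $f_{tt}\in L^2(\Omega_\infty)$ and $\int_0^tf\ud\tau\in C_b([0,\infty);H^1)$;
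\item[$(v_0)$] $v_0\in H^2$, and both $v_0$ and $f(\cdot,0)$ vanish on $\partial\Omega$.
\end{itemize}
Here $C_b$ means bounded and continuous. The size of the data is measured by $V_0=\|v_0\|_{H^2}^2$ and
\[
F=\sup_{t\geq0}\Big(\|f\|_{H^1}^2+\|f_t\|^2+\Big\|\int_0^tf\ud\tau\Big\|_{H^1}^2\Big)
+\int_0^\infty\big(\|f\|_{H^1}^2+\|f_t\|^2+\|f_{tt}\|^2\big)\ud t .
\]
The assumptions on the kernel are:
\begin{itemize}
\item[$(a_1)$] $a\in W^{1,1}(0,\infty)$ and $a'\leq0$;
\item[$(a_2)$] $a$ is the limit in $\mathcal D'(0,\infty)$ of nonincreasing functions $a_n\in C^2([0,\infty))$ which are bounded in $W^{1,1}(0,\infty)$;
\item[$(a_3)$] $\displaystyle\sup_n\Big(\int_0^1t|a_n''|\ud t+\int_1^\infty\big(\sqrt t\,|a_n''|+t^2|a_n'|\big)\ud t\Big)<\infty$;
\item[$(a_4)$] there is $M_1>0$ such that $\operatorname{Re}\mathcal Fa_n(\omega)\geq M_1/(1+\omega^2)$ for all $\omega\in\R$ and all $n\geq n_0$.
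\end{itemize}

\begin{theorem}[{\bf Main Result}]\label{mr}
Assume $(g)$ and $(a_1)$--$(a_4)$. There is $\delta>0$ such that, for all data satisfying $(f_1)$, $(f_2)$, $(v_0)$ and $F+V_0\leq\delta$, problem \eqref{eq}, \eqref{ibc} has a solution with
\[
v\in\bigcap_{j=0}^2\Big(W^{j,\infty}\big((0,\infty);H^{2-j}\big)\cap W^{j,2}\big((0,\infty);H^{2-j}\big)\Big),
\qquad u\in L^\infty\big((0,\infty);H^3\big).
\]
\end{theorem}

\begin{remark}
The conclusion is that of \cite[Theorem 2.1]{chp}, and all our hypotheses are made there. We do not need their hypothesis $(a_5)$, which asks that $(\mathcal Fa_n')^p/\mathcal Fa_n$ be bounded in $\mathcal FL^1$ for some $p$. Nor do we need their Lipschitz condition on $g'''$ at $0$.
\end{remark}

We first put the equation in a convenient form. After dividing $g$ by $|g'(0)|$ and multiplying $a$ and $a_n$ by the same number, we have $g'(0)=-1$. Extend $\f=-g'-1$ from $[-\theta,\theta]$ to a compactly supported $C^2$ function on $\R$, and redefine $g$ outside $[-\theta,\theta]$ so that $g'=-1-\f$ everywhere. We check in Section \ref{main} that the argument of $g$ stays in $[-\theta,\theta]$. Now $g$ is globally Lipschitz and, since $\f(0)=\f'(0)=0$,
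\begin{equation}\label{phi}
|\f(y)|\leq Cy^2,\qquad|\f'(y)|\leq C|y|,\qquad|\f''(y)|\leq C\qquad(y\in\R).
\end{equation}
Throughout, $C$ denotes constants that depend only on $\Omega$, $g$, $a$ and the sequence $(a_n)$.

Set $m=-a'\geq0$, $m_n=-a_n'\geq0$ and $\Delta_sy(t)=y(t)-y(t-s)$. Then $a(t)=\int_t^\infty m$, and
\begin{equation}\label{der}
(a*y)_t=a(0)y-m*y=a(t)y(0)+a*y_t .
\end{equation}
The first equality holds for continuous $y$, the second for $y$ of class $C^1$ on $t\geq0$. In particular $\int_0^\infty m(s)\Delta_su_{xx}\ud s=a*v_{xx}$, so \eqref{eq} becomes
\begin{equation}\label{split}
v_t=a*v_{xx}+\G+f,\qquad
\G=\int_0^\infty m(s)\,\f(\Delta_su_x)\,\Delta_su_{xx}\ud s .
\end{equation}

The plan is to prove $E\leq C(\varepsilon+E^3)$, where $\varepsilon^2=F+V_0$ and $E$ is a norm of a Galerkin solution of \eqref{split} on an arbitrary interval $[0,T]$. Continuity in $T$ then gives $E\leq C\varepsilon$, and compactness gives the theorem. We assume $\varepsilon>0$, since otherwise $v=0$ is a solution.

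\section{Preliminaries.}\label{prel}

We begin by transferring the hypotheses from $a_n$ to $a$.

\begin{lemma}\label{ker}
One has $\int_0^\infty(1+s^2)m\ud s<\infty$ and $\int_0^\infty s|m_n-m|\ud s\to0$. Moreover $\operatorname{Re}\mathcal Fa(\omega)\geq M_1/(1+\omega^2)$ for all $\omega$, and $a(0)>0$.
\end{lemma}

\begin{proof}
Let $0<\alpha<\beta<\infty$. By $(a_2)$ and $(a_3)$, the sequence $(m_n)$ is bounded in $W^{1,1}(\alpha,\beta)$, which embeds compactly in $L^1(\alpha,\beta)$. Hence $m_n\to m$ in $L^1(\alpha,\beta)$. It follows that the finite number $L=\sup_n\int_0^\infty(1+s^2)m_n$ also bounds $\int_0^\infty(1+s^2)m$. The integral of $s|m_n-m|$ outside $(\alpha,\beta)$ is therefore at most $2L(\alpha+1/\beta)$, which proves the convergence.

Since $a_n(t)-a(t)=\int_t^\infty(m_n-m)$, we get $a_n\to a$ in $L^1(0,\infty)$, and $(a_4)$ passes to the limit. In particular $a\not\equiv0$, so $a(0)>0$.
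\end{proof}

Define $Q(y,t)=\int_0^t(y,a*y)\ud\tau$. The following G\aa rding type inequality is known; see \cite[Lemma 3.4]{chp} and, for earlier versions, \cite{hn,bh}. We prove it by the usual comparison with the kernel $e^{-t}$.

\begin{lemma}\label{gar}
If $y\in C([0,t];L^2(\Omega))$, then $Q(y,t)\geq0$. If $y\in C^1([0,t];L^2(\Omega))$, then
\[
\|y(t)\|^2+\int_0^t\|y\|^2\ud\tau\leq C\big(Q(y,t)+Q(y_t,t)+\|y(0)\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $h(t)=e^{-t}$, so that $\operatorname{Re}\mathcal Fh=1/(1+\omega^2)$ and $y=(h*y)_t+h*y$. Lemma \ref{ker} and Plancherel's theorem, applied to $y\mathbf 1_{(0,t)}$, give
\[
\frac{Q(y,t)}{M_1}\geq\int_0^t(y,h*y)\ud\tau=\frac12\|(h*y)(t)\|^2+\int_0^t\|h*y\|^2\ud\tau .
\]
Apply this to $y$ and to $y_t$, and use $y=h*y+h*y_t+h\,y(0)$.
\end{proof}

The last lemma takes the place of an inversion formula.

\begin{lemma}\label{inv}
Let $X$ be a Banach space, and let $|\cdot|_\infty$ be the norm of $C([0,T];X)$. With $C$ independent of $T$,
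\[
|y|_\infty\leq C\big(|a*y|_\infty+|(a*y)_t|_\infty\big)\qquad\text{for all }y\in C([0,T];X).
\]
\end{lemma}

\begin{proof}
Both $p=m/a(0)$ and $q=\sum_{k\geq1}2^{-k}p^{*k}$ are probability densities on $(0,\infty)$, where $p^{*k}$ is the $k$-fold convolution. By \eqref{der}, $y-p*y=(a*y)_t/a(0)$. Telescoping gives $|y-p^{*k}*y|_\infty\leq k|y-p*y|_\infty$, and so
\[
|y-q*y|_\infty\leq\frac{2}{a(0)}\,|(a*y)_t|_\infty .
\]

Let $p_1=\min(p,1)$. The function $p_1*p_1$ is continuous, nonnegative and not identically zero, so it is positive on an interval $(\alpha,\beta)$. Then $p^{*2k}>0$ a.e.\ on $(k\alpha,k\beta)$. Consecutive intervals overlap for large $k$, so $q>0$ a.e.\ on a half-line $(\sigma,\infty)$.

Put $\tilde a=a(\cdot-\sigma)\geq0$. By dominated convergence, $\int(\tilde a-q/\eta)_+\to0$ as $\eta\downarrow0$. We can thus fix $\eta>0$ such that
\[
\kappa:=\|q-\eta\tilde a\|_{L^1}=1-\eta\|a\|_{L^1}+2\eta\int_0^\infty(\tilde a-q/\eta)_+\ud s<1 .
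\]
The decomposition $y=(y-q*y)+\eta\,\tilde a*y+(q-\eta\tilde a)*y$ now gives
\[
(1-\kappa)|y|_\infty\leq\frac{2}{a(0)}\,|(a*y)_t|_\infty+\eta\,|a*y|_\infty .\qedhere
\]
\end{proof}

\section{Approximated problems and estimates.}\label{appr}

\subsection{The Galerkin problems.}

Let $W_N$ be the span of $\cos(k\pi x/\ell)$, $0\leq k\leq N$, and let $\Pi=\Pi_N$ be the orthogonal projection of $L^2(\Omega)$ onto $W_N$. For $y\in H^1$, the function $(\Pi y)_x$ is a partial sum of the sine series of $y_x$. Hence
\begin{equation}\label{h1}
\|\Pi y\|_{H^1}\leq\|y\|_{H^1}\qquad(y\in H^1).
\end{equation}
This is the reason for choosing cosines: \eqref{h1} needs no boundary condition, and $f$ need not vanish on $\partial\Omega$ when $t>0$.

The approximate solutions take values in
\[
U_N=\{\zeta\in H^2\cap H^1_0:\ \zeta_{xx}\in W_N\},
\]
a space of smooth functions which $\partial_x^2$ maps bijectively onto $W_N$. Integration by parts gives
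\begin{equation}\label{ibp}
(\Pi y,\zeta_{xx})=(y,\zeta_{xx})=-(y_x,\zeta_x)\qquad(y\in H^1_0,\ \zeta\in U_N).
\end{equation}
Taking $y=\zeta$ shows that $\Pi:U_N\to W_N$ is injective, hence bijective.

\medskip\noindent
{\bf Problem $P_N$:} find $u:[0,\infty)\to U_N$ such that, with $v=u_t$ and $\G$ as in \eqref{split},
\begin{equation}\label{gal}
\Pi v_t=a*v_{xx}+\Pi(\G+f),\qquad u(0)=0,\qquad v_{xx}(0)=\Pi v_0''.
\end{equation}

\begin{proposition}\label{ex}
Problem $P_N$ has a solution $u\in C^3([0,\infty);U_N)$, and
\begin{equation}\label{init}
\|v_{xx}(0)\|\leq\varepsilon,\qquad\|v_{xt}(0)\|\leq\varepsilon .
\end{equation}
\end{proposition}

\begin{proof}
The equation is $u_{tt}=\Phi(u)$, where
\[
\Phi(u)=(\Pi|_{U_N})^{-1}\,\Pi\Big(\partial_x\int_0^\infty a'(s)\,g(\Delta_su_x)\ud s+f\Big).
\]
Integrating by parts against each cosine gives $\|\Pi y_x\|\leq C_N\|y\|_{L^\infty(\Omega)}$ for $y\in H^1$. As $g$ is globally Lipschitz and $U_N$ has finite dimension,
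\[
\|\Phi(u)(t)-\Phi(\tilde u)(t)\|\leq C_N\sup_{\tau\leq t}\|u(\tau)-\tilde u(\tau)\| .
\]
So Picard iteration for $u(t)=tv(0)+\int_0^t(t-\tau)\Phi(u)(\tau)\ud\tau$ converges on every bounded interval and gives a global $C^2$ solution.

For each $s$, the function $t\mapsto\Delta_su(t)$ is locally Lipschitz. Its derivative $\Delta_sv(t)$ is continuous for $t\neq s$ and locally bounded, uniformly in $s$. By dominated convergence and $(f_1)$, $\Phi(u)$ is $C^1$. Hence $u$ is $C^3$.

The first bound in \eqref{init} is clear. At $t=0$ the equation reads $\Pi v_t(0)=\Pi f(0)$, and $f(0)\in H^1_0$. So \eqref{ibp} with $\zeta=v_t(0)$ gives $\|v_{xt}(0)\|^2=(f_x(0),v_{xt}(0))$, which proves the second bound.
\end{proof}

In the rest of this section $u$ is this solution and $T\geq0$. The constants $C$ do not depend on $N$, $T$ or the data. Set
\[
\|y\|_T=\sup_{[0,T]}\|y\|+\|y\|_{L^2(\Omega_T)},\qquad
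E=E(T)=\|v_{xx}\|_T+\|v_{xt}\|_T+\sup_{[0,T]}\|u_{xx}\|_{H^1}.
\]
We use freely that $\|\zeta\|_{H^1}\leq C\|\zeta_x\|$ and $\|\zeta\|_{H^2}\leq C\|\zeta_{xx}\|$ on $H^2\cap H^1_0$. Together with $H^1\subset L^\infty(\Omega)$, they give
\begin{equation}\label{sob}
|u_x|+|u_{xx}|+|v_x|\leq CE\qquad\text{on }\Omega\times(-\infty,T].
\end{equation}

\subsection{Estimates of the nonlinear term.}

\begin{lemma}\label{nl}
\begin{itemize}
\item[(i)] $\displaystyle\sup_{[0,T]}\|\G\|_{H^1}+\int_0^T\|\G\|_{H^1}\ud t\leq CE^3$.
\item[(ii)] On $\Omega_T$ one can write $\G_t=b\,v_{xx}+R$, where
\[
|b|+|b_t|\leq CE^2,\qquad\|R\|_T+\|R_t\|_{L^2(\Omega_T)}\leq CE^3 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The space $H^1$ is an algebra, and $\|\f(y)\|_{H^1}\leq C\|y\|_{H^1}^2$ by \eqref{phi}. Therefore
\[
\|\G(t)\|_{H^1}\leq CE\int_0^\infty m(s)\,\|\Delta_su_x(t)\|_{H^1}^2\ud s .
\]
We have $\|\Delta_su_x(t)\|_{H^1}\leq CE$. Also $\Delta_su_x=\mathbf 1_{(0,s)}*v_x$, so Young's inequality gives $\int_0^T\|\Delta_su_x\|_{H^1}^2\ud t\leq Cs^2E^2$. Both bounds follow, since $(1+s^2)m$ is integrable.

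(ii) Differentiate $\G$ in \eqref{split} at fixed $s$, and then put $\tau=t-s$. With the notation $[y]=y(t)-y(\tau)$, this gives $\G_t=b\,v_{xx}+R$, where
\begin{gather*}
b=\int_0^\infty m(s)\,\f(\Delta_su_x)\ud s,\qquad R(t)=\int_{-\infty}^tm(t-\tau)\,\Psi(t,\tau)\ud\tau,\\
\Psi(t,\tau)=\f'([u_x])\,[v_x]\,[u_{xx}]-\f([u_x])\,v_{xx}(\tau).
\end{gather*}
Since $b_t=\int_0^\infty m(s)\f'(\Delta_su_x)\Delta_sv_x\ud s$, the bounds on $b$ and $b_t$ follow from \eqref{phi} and \eqref{sob}.

We differentiate $R$ at fixed $\tau$, so that no derivative falls on $v_{xx}(\tau)$. For $0\leq t\leq T$ and $\tau\leq t$,
\[
\Psi_t=\f''([u_x])\,v_x(t)[v_x][u_{xx}]+\f'([u_x])\Big(v_{xt}(t)[u_{xx}]+[v_x]v_{xx}(t)-v_x(t)v_{xx}(\tau)\Big).
\]
Let $Y=|v_x|+|v_{xx}|+|v_{xt}|$, so that $\|Y\|_{L^2(\Omega_T)}\leq CE$, and let $\rho(s)=\min(1,s)$. By \eqref{sob}, $|[u_x]|\leq CE\rho(t-\tau)$. Hence \eqref{phi} and \eqref{sob} give
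\begin{equation}\label{psi}
|\Psi|\leq CE^2\rho(t-\tau)\big(Y(t)+Y(\tau)\big),\qquad
|\Psi_t|\leq CE^2\big(Y(t)+Y(\tau)\big).
\end{equation}

Define $R_n$ like $R$, with the same $\Psi$ but with $m_n$ in place of $m$. As $m_n\in C^1([0,\infty))\cap W^{1,1}(0,\infty)$ and $\Psi(t,t)=0$,
\[
\partial_tR_n=\int_{-\infty}^t\big(m_n'(t-\tau)\Psi+m_n(t-\tau)\Psi_t\big)\ud\tau .
\]
The functions $k_n=m_n+\rho|m_n'|$ are bounded in $L^1(0,\infty)$ by $(a_2)$ and $(a_3)$, and \eqref{psi} gives
\[
|R_n|+|\partial_tR_n|\leq CE^2\big(\|k_n\|_{L^1}Y+k_n*Y\big).
\]
So the norm of $R_n$ in $H^1((0,T);L^2(\Omega))$ is at most $CE^3$. For fixed $N$ and $T$ the function $Y$ is bounded, so $R_n\to R$ uniformly on $\Omega_T$ by \eqref{psi} and Lemma \ref{ker}. Thus $R$ satisfies the same bound. Finally $R(0)=0$, because $[u_x]=0$ when $t=0$. Hence $\|R(t)\|^2=2\int_0^t(R,R_t)\ud\tau\leq CE^6$.
\end{proof}

\subsection{Energy estimates.}

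From now on $D=\varepsilon+E^3$.

\begin{lemma}\label{en}
One has $\|v_{xx}\|_T+\|v_{xt}\|_T\leq C\sqrt{DE}$ and $\|\Pi v_{tt}\|_T\leq C(E+D)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Write $z=v_{xx}$. By \eqref{der} and Lemma \ref{nl}(ii), the time derivative of \eqref{gal} is
\begin{equation}\label{galt}
\Pi v_{tt}=a*z_t+\Pi(bz+S),\qquad S=f_t+R+a(t)z(0).
\end{equation}
Take the scalar product of \eqref{gal} with $-z$ and of \eqref{galt} with $-z_t$; both multipliers lie in $W_N$. Add the results, use \eqref{ibp}, and integrate over $(0,t)$, where $t\leq T$. After an integration by parts in time in $\int_0^t(bz+S,z_t)\ud\tau$, we obtain
\begin{multline}\label{id}
\frac12\big(\|v_x\|^2+\|v_{xt}\|^2\big)\Big|_0^t+Q(z,t)+Q(z_t,t)\\
=-\big(\tfrac12bz+S,\,z\big)\Big|_0^t
+\int_0^t\big(\tfrac12b_tz+R_t+f_{tt}-f,\,z\big)\ud\tau
-\int_0^t\big(m\,z(0)+\G,\,z\big)\ud\tau .
\end{multline}
Three functions are paired with $z$ on the right. By Lemma \ref{nl}, \eqref{init} and the definition of $F$, their norms are at most $CD$ in $L^\infty$, $L^2$ and $L^1$ of $(0,T)$ respectively, with values in $L^2(\Omega)$. So the right side is at most $CD\|z\|_T\leq CDE$. By \eqref{init} we also have
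\[
\|v_x(0)\|^2+\|v_{xt}(0)\|^2+\|z(0)\|^2\leq C\varepsilon E\leq CDE .
\]
Lemma \ref{gar} with $y=z$ now turns \eqref{id} into
\begin{equation}\label{e1}
\|z\|_T^2+\sup_{[0,T]}\|v_{xt}\|^2\leq CDE .
\end{equation}

{\bf Step 2.} By \eqref{der}, equation \eqref{galt} can also be written
\[
\Pi v_{tt}=a(0)z-m*z+\Pi(f_t+bz+R).
\]
Hence $\|\Pi v_{tt}\|_T\leq C(\|z\|_T+D)$, which gives the second claim. By \eqref{ibp}, the time derivative of $(v_{xt},v_x)$ is $\|v_{xt}\|^2-(\Pi v_{tt},z)$. With \eqref{e1}, this yields
\[
\int_0^T\|v_{xt}\|^2\ud t=(v_{xt},v_x)\Big|_0^T+\int_0^T(\Pi v_{tt},z)\ud t
\leq CDE+C(\|z\|_T+D)\|z\|_T\leq CDE .\qedhere
\]
\end{proof}

\subsection{A non-energy estimate.}

\begin{lemma}\label{ne}
One has $\sup_{[0,T]}\|u_{xx}\|_{H^1}\leq C(D+\sqrt{DE})$.
\end{lemma}

\begin{proof}
Equation \eqref{gal} and its integral in time read
\[
(a*u_{xx})_t=\Pi(v_t-f-\G),\qquad
a*u_{xx}=\Pi\Big(v-v(0)-\int_0^tf\ud\tau-\int_0^t\G\ud\tau\Big).
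\]
We bound the right sides in $H^1$, uniformly on $[0,T]$, using \eqref{h1}. The terms in $v$ are at most $C\sqrt{DE}$ by Lemma \ref{en}. Those in $f$ are at most $\varepsilon$, and those in $\G$ are at most $CE^3$ by Lemma \ref{nl}(i). Now apply Lemma \ref{inv} with $X=H^1$ and $y=u_{xx}$.
\end{proof}

\subsection{Smallness estimates.}

\begin{proposition}\label{sm}
There are $C_0,\varepsilon_0>0$, independent of $N$ and of the data, such that $\varepsilon\leq\varepsilon_0$ implies $E(T)\leq2C_0\varepsilon$ for all $T\geq0$.
\end{proposition}

\begin{proof}
Lemmas \ref{en} and \ref{ne} give $E\leq C(D+\sqrt{DE})\leq\frac12E+C'D$. So, for some $C_0\geq2$,
\begin{equation}\label{boot}
E(T)\leq C_0\big(\varepsilon+E(T)^3\big)\qquad(T\geq0).
\end{equation}
Choose $\varepsilon_0$ with $8C_0^3\varepsilon_0^2<1$. Then \eqref{boot} rules out the value $E(T)=2C_0\varepsilon$. The function $E$ is continuous by Proposition \ref{ex}, and $E(0)\leq2\varepsilon<2C_0\varepsilon$ by \eqref{init}. Hence $E$ stays below $2C_0\varepsilon$.
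\end{proof}

\section{Proof of the main result.}\label{main}

Let $\varepsilon\leq\varepsilon_0$, let $u_N$ be the solution of $P_N$, and put $v_N=(u_N)_t$. By Proposition \ref{sm} and Lemma \ref{en}, for $r=2$ and $r=\infty$,
\begin{equation}\label{ub}
\|u_N\|_{L^\infty(H^3)}+\|v_N\|_{L^r(H^2)}+\|(v_N)_t\|_{L^r(H^1)}+\|(\Pi_Nv_N)_{tt}\|_{L^r(L^2)}\leq C\varepsilon,
\end{equation}
where the time interval is $(0,\infty)$. The embeddings $H^3\subset H^2\subset H^1$ are compact. The Arzel\`a-Ascoli theorem therefore gives a subsequence along which, for every $T$,
\[
u_N\to u\ \text{ in }C([0,T];H^2),\qquad v_N\to v\ \text{ in }C([0,T];H^1_0),
\]
and $u=\int_0^tv\ud\tau$. The projections $\Pi_N$ converge strongly to the identity of $L^2(\Omega)$. Hence $v_N(0)\to v_0$ in $H^2$, and $v$ satisfies \eqref{ibc}.

For the same reason $\Pi_Nv_N\to v$ in $L^2(\Omega_T)$, so the time derivatives of $\Pi_Nv_N$ converge to those of $v$ as distributions. By weak lower semicontinuity, \eqref{ub} holds for $u$, $v$, $v_t$ and $v_{tt}$. This is the regularity stated in Theorem \ref{mr}.

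Next, write \eqref{gal} as
\[
(\Pi_Nv_N)_t=\Pi_N\Big(\int_0^\infty a'(s)\,g'\big(\Delta_s(u_N)_x\big)\,\Delta_s(u_N)_{xx}\ud s+f\Big).
\]
Here $a'\in L^1$, and $g'$ is bounded and Lipschitz. Moreover $(u_N)_x\to u_x$ uniformly on $\Omega_T$, and $(u_N)_{xx}\to u_{xx}$ in $C([0,T];L^2(\Omega))$. So the right side converges in $L^2(\Omega_T)$ to that of \eqref{eq}. Thus \eqref{eq} holds a.e., with the modified function $g$.

Finally, $|\Delta_su_x|\leq C_1\varepsilon$ everywhere by \eqref{ub}, with $C_1$ independent of the data. Take $\delta=\min(\varepsilon_0,\theta/C_1)^2$. Then the argument of $g$ stays in $[-\theta,\theta]$, where $g$ was not modified. Theorem \ref{mr} is proved. \qed

\section{Totally monotone kernels and hypotheses $(a_1)$ to $(a_4)$.}\label{mono}

The following computation is taken from \cite[Theorem 6.1]{chp}. That theorem also assumes a moment of positive order for $\mu$, which served to verify $(a_5)$ and is no longer needed.

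\begin{proposition}
Let $\mu\neq0$ be a finite positive measure on $(0,\infty)$ with $\int\lambda^{-2}\ud\mu(\lambda)<\infty$. Then $a(t)=\int e^{-\lambda t}\ud\mu(\lambda)$ satisfies $(a_1)$--$(a_4)$.
\end{proposition}

\begin{proof}
The functions $a_n(t)=\int_{(0,n)}e^{-\lambda t}\ud\mu(\lambda)$ are smooth and nonincreasing, and they converge uniformly to $a$. By Fubini's theorem,
\[
\int_0^\infty t^j|a_n^{(k)}|\ud t\leq\int_0^\infty t^j|a^{(k)}|\ud t=j!\int\lambda^{k-j-1}\ud\mu(\lambda).
\]
This is finite for $(k,j)=(0,0),(1,0),(1,2),(2,1)$, which gives $(a_1)$--$(a_3)$. Choose $n_0$ with $\mu((0,n_0))>0$. For $n\geq n_0$,
\[
\operatorname{Re}\mathcal Fa_n(\omega)=\int_{(0,n)}\frac{\lambda\ud\mu(\lambda)}{\lambda^2+\omega^2}
\geq\frac1{1+\omega^2}\int_{(0,n_0)}\frac{\lambda\ud\mu(\lambda)}{1+\lambda^2},
\]
which is $(a_4)$.
\end{proof}

\begin{remark}
The kernel $a_{DE}$ corresponds to masses $(2k+1)^{-2}$ at the points $(2k+1)^2$. The function $g_{DE}$ is smooth and odd, with $g_{DE}'(0)=-3\int_{S_2}\xi_1^2\xi_2^2\ud\xi<0$. So Theorem \ref{mr} applies to the DE model.
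\end{remark}

\end{document}
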